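# The Quadratic Cost of Efficient Inference in Huber's ε-Contamination Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tournament estimators attain minimax rates under Huber's contamination model, but they take exponential time. We give a general rule for the price of computational efficiency in the Gaussian location model. Suppose low-degree polynomials need $m$ clean observations to detect the $\epsilon$-neighborhood of a set of signals. We prove that they need $m+\epsilon^2m^2$ observations to detect the set under contamination. Conversely, a semidefinite program built from the clean polynomial succeeds with this many observations when the signals have norm at most $\sqrt\epsilon$. The two bounds match up to an arbitrarily small power of the dimension and logarithmic factors in $\epsilon$. No sparsity, symmetry or convexity is assumed. The same construction gives an efficient estimator under an arbitrary norm. Once the sample size exceeds the dimension, its rate is the clean rate, plus the modulus of continuity, plus one explicit term that low-degree polynomials cannot remove.

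## 1 Introduction

In Huber's model [14], the observations are drawn independently from $(1-\epsilon)P_\theta+\epsilon Q$, where $Q$ is arbitrary. Chen, Gao and Ren [7] asked for a general rule governing estimation in this model. For total variation loss, they showed that a tournament of Scheffé tests has squared error at most of order $\epsilon^2$ plus the usual entropy rate. They left open the construction of estimators for other losses. Their tournament runs over a net of the parameter space, which is exponentially large in high dimensions.

Later work showed that this cost can be essential. An $s$-sparse mean can be estimated robustly from about $s$ observations, but efficient procedures appear to need $s^2$. This raises the computational version of the question in [7]: is there a general rule for what efficient procedures can achieve? We address it in the model
$$Y_1,\dots,Y_n\sim(1-\epsilon)N(\theta,I_d)+\epsilon Q.\tag{1}$$

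The role of entropy is taken by the following quantity. For a compact set $T\subset\mathbb R^d\setminus\{0\}$ and an even integer $k\ge 2$, define
$$\frac1{m_k(T)}=\min_\pi\big(\mathbb E\langle x,x'\rangle^k\big)^{1/k},\tag{2}$$
where $x,x'$ are independent draws from a prior $\pi$ on $T$. Up to a factor $k$, this $m_k(T)$ is the number of *clean* observations that polynomials of degree $k$ need to distinguish $\theta=0$ from $\theta\in T$.

Let $S$ be any set of signals of norm at most $\sqrt\epsilon$, and let $m$ be the value of (2) on the $\epsilon$-neighborhood of $S$. Our main result is that the sample size for efficient robust detection of $S$ is
$$m+\epsilon^2m^2,\tag{3}$$
up to the small factors specified in Section 2. The lower bound holds against low-degree polynomials. The upper bound is an algorithm that runs in polynomial time for each fixed $k$.

For estimation under an arbitrary norm $\nu$ with $n\ge d$, the corresponding rate is
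$$\frac{\mathbb E\nu(G)}{\sqrt n}+L\epsilon+\frac{\sqrt{\epsilon\, m_k(\nu)}}{n^{1/4}}.\tag{4}$$
Here $G\sim N(0,I_d)$, $L=\max_{\|x\|=1}\nu(x)$ and $m_k(\nu)=m_k(\{\nu=1\})$. The first two terms are the clean risk and the modulus of continuity of [7]. The third is the price of efficiency.

Particular cases of (3) are known. For sparse means, the upper bound $s^2$ is due to Balakrishnan, Du, Li and Singh [1]. The matching lower bounds are due to Diakonikolas, Kane and Stewart [11] and to Brennan and Bresler [4]. For the Euclidean sphere of radius $r$, Canonne, Hopkins, Li, Liu and Narayanan [6] obtained the efficient rate $\sqrt d/r^2+d\epsilon^2/r^4$. Their result does not require $r\le\sqrt\epsilon$ and allows adaptive outliers. Our lower bound uses the mean-cancelling construction of these lower bounds.

For general norms, Steinhardt, Charikar and Valiant [20] gave an efficient estimator *provided* that one has a good convex relaxation of quadratic maximization over the dual ball. Related results for heavy tails and statistical queries appear in [9, 17]. To our knowledge, there was no general method for finding a relaxation that matches a lower bound.

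Our main contribution is such a method. We factor the clean polynomial as a tensor train [18] and balance the factors as in Pisier's operator Hilbert space [19]. This replaces the polynomial by a few operator norms. We then bound a sum-of-squares relaxation of their combination by induction over scales, using the iterated noncommutative Khintchine inequality [2, 12]. The supremum over pseudo-expectations is treated as a stochastic process, as in [10]. The passage from sum-of-squares to low-degree algorithms, which is the opposite direction, was studied in [13].

Section 2 states the bounds for testing, and Section 3 constructs the algorithm. Section 4 treats estimation and examples, Section 5 discusses limitations, and Section 6 contains the proofs.

We write $\|\cdot\|$ for the Euclidean and operator norms and $\|\cdot\|_F$ for the Frobenius norm. For a tensor $A$ of order $k$, put $A(x)=\langle A,x^{\otimes k}\rangle$. The closed $\rho$-neighborhood of $S$ is $S_\rho$. Throughout, $d\ge2$ and $\delta\in(0,1)$ is fixed. The letters $C,c$ denote positive constants that depend at most on $\delta$, and
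$$\ell=k\log(2dn),\qquad \Lambda=\ell^{C}d^{\delta}.$$
We ignore rounding errors in eigendecompositions and convex programs.

## 2 Robust Testing

Given observations from (1), we test
$$H_0:\theta=0\qquad\text{against}\qquad H_1:\theta\in S,$$
with arbitrary $Q$ under both hypotheses. The set $S$ is compact, and $\rho<\|\theta\|\le R$ on $S$. The quantity (2) has a dual description.

**Lemma 2.1.** *We have $m_k(T)=\min\{\|A\|_F^{2/k}:A\ge1\text{ on }T\}$, where the minimum is over tensors of order $k$. The minimum in (2) is attained by a finitely supported prior.*

Split a clean sample into $k$ batches with means $\bar X_1,\dots,\bar X_k$. For the optimal $A$, the statistic $\langle A,\bar X_1\otimes\dots\otimes\bar X_k\rangle$ has mean at least one on $T$. Its null variance is $(km_k(T)/n)^k$. The case $\epsilon=\rho=0$ of the next theorem shows that no polynomial of degree $k$ does much better. We use the standard low-degree criterion [16].

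**Theorem 2.1.** *Let $\rho\ge0$, $m=m_k(S_\rho)$ and $2\sqrt{2k}\,\rho\le\epsilon\le1$. There is a prior on pairs $(\theta,Q)$ with $\theta\in S$ that has the following property. If a polynomial $f(Y_1,\dots,Y_n)$ of degree at most $k$ has mean $0$ and variance $1$ under $N(0,I_d)^{\otimes n}$, then its mean under (1), averaged over the prior, satisfies*
$$(\mathbb Ef)^2\le\exp\Big(\frac{20\,n}{m+\epsilon^2m^2}\Big)-1 .$$

Our main theorem gives the converse.

**Theorem 2.2.** *Let $0<\rho\le1$. Let $A$ be any tensor of order $k$ with $A\ge1$ on $S_\rho$, and put $m=\|A\|_F^{2/k}$. Suppose that*
$$n\ge\Lambda\big\{1+m+\rho^2m^2+\rho m\,(mR^2\wedge\sqrt d)\big\}.$$
*Then there is a test, computed from $A$ and the data in time $d^{k^C}n^C$, whose two error probabilities sum to at most $0.1$ for every $\epsilon\le\rho/\ell^C$ and every $Q$.*

By Lemma 2.1, we may take the same $m$ in both theorems. The last term in the braces is at most $\rho^2m^2$ if $R^2\le\rho$ or $\rho m\ge\sqrt d$. In either case the two theorems give (3), up to the factor $\Lambda$ in the sample size and a power of $\ell$ in the contamination level. The running time is polynomial for fixed $k$ and quasi-polynomial for polylogarithmic $k$.

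## 3 Construction of Upper Bounds

The construction has three steps. We replace $A$ by a seminorm, relax the dual ball of this seminorm, and reweight the sample.

A *pencil* is a linear matrix-valued map $K(x)=\sum_ix_iK_i$. The norms of its block row and block column are
$$\mathrm{row}(K)=\Big\|\sum_i K_iK_i^T\Big\|^{1/2},\qquad \mathrm{col}(K)=\Big\|\sum_i K_i^TK_i\Big\|^{1/2}.$$
The smaller of the two bounds $\|K(x)\|/\|x\|$. The larger controls the noise. Indeed, if the $K_i$ have at most $p$ rows and columns and $t\ge1$, the noncommutative Khintchine inequality [21, Theorem 4.1.1] gives
$$\big(\mathbb E\|K(G)\|^t\big)^{1/t}\le C\sqrt{t+\log p}\;\big(\mathrm{row}(K)\vee\mathrm{col}(K)\big).\tag{5}$$

Fix $J=\lceil5/\delta\rceil$.

**Lemma 3.1.** *Let $A$ be a tensor of order $k$ and $m=\|A\|_F^{2/k}$. In time $d^{Ck}$ one can compute pencils $K_1,\dots,K_J$ of size $p\times p$, with $p\le d^{C_0k}$ for an absolute constant $C_0\ge1$, and numbers*
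$$\kappa^2\le C\ell^2d^{1/(4J)}m,\qquad 1\le\tau_1\le\dots\le\tau_J\le\sqrt d,$$
*such that*
$$\mathrm{row}(K_j)\le\sigma_j:=\kappa\tau_j^{-1/2},\qquad \mathrm{col}(K_j)\le w_j:=\kappa\tau_j^{1/2},\qquad |A(x)|^{1/k}\le\max_j\|K_j(x)\|.$$
*Moreover, each set $U_j=\{(a^TK_{j,i}a')_{i\le d}:\|a\|,\|a'\|\le1\}$ is convex.*

The support function of $U_j$ is $\|K_j(\cdot)\|$. Fix $\rho>0$ and $\bar R\in(0,\infty]$, and discard the pencils with $\sigma_j\bar R<1$. A discarded pencil has norm less than one on the ball of radius $\bar R$. The remaining pencils satisfy
$$w_j^2\le W^2:=\kappa^2(\kappa^2\bar R^2\wedge\sqrt d).$$
Call a remaining pencil *steep* if $\sigma_j\ge1/\rho$, and *flat* otherwise. Let $K_1,\dots,K_h$ be the steep ones, and define
$$\psi_0(x)=\min_b\Big\{\frac{\|b\|}\rho+\sum_{j\le h}\|K_j(x-b)\|\Big\}=\max\big\{\langle u,x\rangle:u\in U_1+\dots+U_h,\ \|u\|\le1/\rho\big\}.$$
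Let $\psi(x)$ be the maximum of $\psi_0(x)$ and the values $\|K_j(x)\|$ of the flat pencils. The minimizing $b$ satisfies
$$\|b\|\le\rho\,\psi(x),\qquad \|K_j(x-b)\|\le2\psi(x)\quad\text{for all remaining }j.\tag{6}$$
Consequently, if $A\ge1$ on $S_\rho$ and $\bar R=2R$, then
$$\psi\ge1/2\quad\text{on }S.\tag{7}$$

We next relax the dual ball of $\psi$. For $j\le h$, introduce variables $a_j,a_j'\in\mathbb R^p$. Put $u_j=(a_j^TK_{j,i}a'_j)_{i\le d}$, $v_j=u_1+\dots+u_j$ and $v_0=0$. Consider the constraints
$$\|a_j\|^2\le1,\quad\|a'_j\|^2\le1,\quad\|v_{j-1}\|^2\le(2J\sigma_j)^2\quad(j\le h),\qquad\|v_h\|^2\le\rho^{-2}.\tag{8}$$
For real vectors the third constraint follows from the others, because $v_{j-1}=v_h-\sum_{i\ge j}u_i$ and $1/\rho\le\sigma_j$. Each flat pencil gives a separate system (8), with $h=1$.

A *pseudo-expectation of degree $D$* is a linear functional $\tilde{\mathbb E}$ on polynomials of degree at most $D$ such that
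$$\tilde{\mathbb E}1\le1,\qquad \tilde{\mathbb E}f^2\ge0,\qquad \tilde{\mathbb E}[gf^2]\ge0$$
for every constraint $g\ge0$ in (8), whenever the degrees allow. These conditions form a semidefinite program, and they imply the Cauchy–Schwarz inequality for $\tilde{\mathbb E}$.

Let $\mathcal K$ be the set of all matrices $\tilde{\mathbb E}\,v_hv_h^T$ arising from these systems. They are positive semidefinite with trace at most $\rho^{-2}$. Write
$$\|x\|_M^2=x^TMx,\qquad \|x\|_{\mathcal K}=\sup_{M\in\mathcal K}\|x\|_M .$$
Evaluation at a feasible point is a pseudo-expectation, so $\psi\le\|\cdot\|_{\mathcal K}$.

**Proposition 3.1.** *For a suitable degree $D\le k^C$ and independent $G_t\sim N(0,I_d)$,*
$$\mathbb E\sup_{M\in\mathcal K}\Big|\Big\langle M,\frac1n\sum_{t\le n}G_tG_t^T-I\Big\rangle\Big|\le\eta:=\ell^Cd^{2/J}\Big(\frac{\kappa^2}{\sqrt n}+\frac{W^2}n\Big).$$

This is the central estimate. A direct bound on the cross terms between pencils would give $\sigma_1w_h$ in place of $\kappa^2$, and hence a sample size cubic in $m$. The constraints on the partial sums in (8) remove this loss.

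The last step is a reweighting scheme of the kind used in [1, 8]. Let $s=\lfloor\epsilon n\rfloor$. If $s=0$, return the sample mean. Otherwise, start with $z$ equal to the coordinatewise median. Choose $\omega\in[0,1]^n$ with $\sum_i\omega_i=n-s$ to minimize the convex function
$$\Phi(\omega)=\sup_{M\in\mathcal K}\Big\{\sum_i\omega_i\|Y_i-z\|_M^2-n\operatorname{tr}M\Big\},$$
and replace $z$ by $\sum_i\omega_iY_i/(n-s)$. Repeat this $C\log(2dn)$ times, and call the result $Z$.

**Proposition 3.2.** *Let $\epsilon\le c$ and $\alpha\in(0,1/2)$. Suppose the $Y_i$ are obtained from an i.i.d. $N(\theta,I_d)$ sample with mean $\bar X$ by changing at most $\epsilon n$ observations arbitrarily. Then, with probability at least $1-\alpha$,*
$$\psi(Z-\bar X)\le C\alpha^{-1/2}\Big(\rho^{-1}\epsilon\sqrt{\log(1/\epsilon)}+\sqrt{\epsilon\eta}\Big).$$

In model (1), Markov's inequality shows that there are at most $\epsilon n/\alpha$ outliers with probability at least $1-\alpha$. So the proposition also applies to (1), with $\epsilon/\alpha$ in place of $\epsilon$.

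We can now define the test of Theorem 2.2. Take $\bar R=2R$ and $H=\lceil\log(400pJ)\rceil$. Split the data into $2H$ batches of equal size, and compute the reweighted means $Z_1,\dots,Z_{2H}$. Reject $H_0$ if $\psi_0(Z_1)>1/4$, or if some flat pencil $K$ satisfies
$$\big\|K(Z_1)K(Z_2)^T\cdots K(Z_{2H-1})K(Z_{2H})^T\big\|_F\ge\tfrac12(0.4)^{2H}.\tag{9}$$

## 4 Applications

### 4.1 Estimation under an Arbitrary Norm

Let $\nu$ be any norm on $\mathbb R^d$, with $L$ and $m=m_k(\nu)$ as in (4).

**Theorem 4.1.** *Let $\epsilon\le c$. Given the optimal tensor of Lemma 2.1 for $\{\nu=1\}$, one can compute in time $d^{k^C}n^C$ an estimator with the following property. For every $\theta\in\mathbb R^d$, with probability at least $0.9$,*
$$\nu(\hat\theta-\theta)\le C\frac{\mathbb E\nu(G)}{\sqrt n}+CL\epsilon\sqrt{\log(1/\epsilon)}+\Lambda\frac{\sqrt{\epsilon m}}{n^{1/4}}\Big(1+\frac dn\Big)^{1/4}.$$
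*This holds in model (1), and also when $\epsilon n$ observations are changed adaptively. Conversely, in the sense of Theorem 2.1, polynomials of degree $k$ cannot distinguish $\theta=0$ from $\nu(\theta)=r$ when $r\ll\sqrt{\epsilon m}/n^{1/4}$.*

An estimator with error below $r/2$ solves the last testing problem with one evaluation of $\nu$. The first two terms of (4) are lower bounds for all estimators, by Anderson's lemma and by [7, Theorem 3.2]. Thus all three terms are matched when $n\ge d$.

The third term of (4) equals the geometric mean of the first two multiplied by $\{m/(L\,\mathbb E\nu(G))\}^{1/2}$. Up to the factors above, efficiency is therefore free for all $\epsilon$ and all $n\ge d$ exactly when
$$m_k(\nu)\lesssim L\,\mathbb E\nu(G).$$

For example, consider the wavelet bound for the supremum loss of [7, Section 5], namely $\nu(x)=\sum_{l\le l_0}2^{l/2}\max_i|x_{li}|$. Here $\nu\le CL\|\cdot\|_\infty$. For $k\ge\log d$, the polynomial $\sum x_{li}^k$ gives $m\le CL^2\le CL\,\mathbb E\nu(G)$, so there is no extra cost.

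For the operator norm on $b\times b$ matrices, we have $L=1$ and $\mathbb E\nu(G)\asymp\sqrt b$. The proof of Corollary 4.2 below gives $b/k\le m\le b$. Hence (4) becomes $\sqrt{b/n}+\epsilon+\sqrt{\epsilon b}/n^{1/4}$, and the last term can dominate.

### 4.2 Convex Parameter Spaces

Let $\Theta$ be compact, convex and symmetric about the origin, and let $\nu$ be any norm. Put
$$S=\{v\in2\Theta:\nu(v)=r\},\qquad R=\max_{v\in S}\|v\|.$$
Let $0<\rho\le1$ be smaller than $\min_{v\in S}\|v\|$, and put $m=m_k(S_\rho)$.

**Corollary 4.1.** *If $\epsilon\le\rho/\ell^C$ and $n\ge\Lambda R^2m^2$, then $\hat\theta=\arg\min_{t\in\Theta}\psi(t-Z)$ satisfies $\nu(\hat\theta-\theta)<r$ with probability at least $0.9$, for all $\theta\in\Theta$ and all $Q$. If $\epsilon\ge\sqrt{2k}\,\rho$ and $n\ll\epsilon^2m^2$, then polynomials of degree $k$ cannot distinguish $\theta=0$ from $\{\theta\in\Theta:\nu(\theta)=r/2\}$.*

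The estimator is a convex program, given a separation oracle for $\Theta$. For Euclidean loss, which is locally equivalent to total variation, we have $R=r$. The bounds then match when $r$ is within a factor $d^{o(1)}$ of the optimal accuracy $\epsilon$. The tournament of [7] reaches this accuracy once $n\epsilon^2$ exceeds the local entropy. For efficient procedures, the entropy is replaced by $(r^2m)^2$.

### 4.3 Sparse Vectors and Low-Rank Tensors

**Corollary 4.2.** *Let all elements of $S$ have norm $r$, and let $\rho\le r/2$. Then $m_k(S_\rho)\le4\sqrt d/r^2$. In addition:*

1. *If $S$ consists of all $s$-sparse vectors of norm $r$ and $k\ge\log d$, then $c(s\wedge\sqrt d)/k\le r^2m_k(S_\rho)\le C(s\wedge\sqrt d)$.*
2. *If $\mathbb R^d=(\mathbb R^b)^{\otimes q}$ and $S$ contains all rank-one tensors of norm $r$, then $r^2m_k(S_\rho)\ge\sqrt d/k^{q/2}$.*

The first case recovers the known quadratic gap for sparse means. In the second, (3) is the same as for the whole sphere, up to a power of $k$. Low rank reduces the entropy, but it does not reduce the low-degree threshold for robust detection.

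## 5 Discussion

Theorem 2.2 and the upper bounds of Section 4 are unconditional. The computational lower bounds concern polynomials. They are the usual evidence of hardness, but they do not exclude all efficient algorithms, and general forms of the low-degree conjecture are false [5, 15].

The algorithm takes the clean polynomial $A$ as input. This polynomial depends on the problem and not on the data. It is explicit in the examples above, but it may be hard to find for an arbitrary set. Our result therefore says that an efficient clean test of this form can always be made robust at quadratic cost.

Three questions remain open. We have not removed the factor $d^\delta$. The testing bounds do not match when both $R^2\gg\epsilon$ and $\epsilon m\ll\sqrt d$, and Theorem 4.1 need not be sharp when $n\ll d$. Finally, we treat only Gaussian location, and not the density and regression models of [7].

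## 6 Proofs

### 6.1 Proofs in Section 2

**Proof of Lemma 2.1.** We have $\mathbb E\langle x,x'\rangle^k=\|\mathbb Ex^{\otimes k}\|_F^2$. Let $M$ be the point of least norm in the convex hull of $\{x^{\otimes k}:x\in T\}$. It is a finite convex combination, and it is nonzero because $k$ is even. By optimality, $M(x)\ge\|M\|_F^2$ on $T$. So $A=M/\|M\|_F^2$ is feasible, and $\|A\|_F^{2/k}=m_k(T)$. Conversely, every feasible $A$ satisfies $1\le\langle A,M\rangle\le\|A\|_F\|M\|_F$. ∎

**Proof of Theorem 2.1.** Let $\pi$ be a finitely supported optimal prior on $S_\rho$, and put $e=\epsilon/2$. Write each atom as $x=\theta+b$, with $\theta\in S$ and $\beta=\|b\|\le e/\sqrt{2k}$.

We first find $Q_1$ such that $P_x=(1-e)N(\theta,I)+eQ_1$ has the same moments as $N(x,I)$ up to degree $k$. If $b=0$, take $Q_1=N(\theta,I)$. Otherwise, let $g\sim N(0,1)$ and let $f$ be a univariate polynomial of degree at most $k/2$. Its Hermite expansion gives $\mathbb Ef'(g)^2\le(k/2)\mathbb Ef(g)^2$. Taylor's formula then gives
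$$\mathbb Ef(g-\beta)^2\le\exp(\beta\sqrt{2k})\,\mathbb Ef(g)^2.$$
Since $(1-e)\exp(e)<1$, the functional $f\mapsto\mathbb Ef(g)-(1-e)\mathbb Ef(g-\beta)$ is positive on nonzero squares of degree at most $k$. By the truncated Hamburger theorem, it is integration against a positive measure, of mass $e$. Normalize this measure, place it along the direction $b$ with origin at $x$, and take standard Gaussians in the orthogonal directions. This gives $Q_1$.

If $e^2m\ge1$, draw the observations from
$$(1-e)P_x+eN\big(-(1-e)x/e,\;I\big).$$
Otherwise, draw them from $P_x$. Both distributions have the form (1), because $(1-e)^2\ge1-\epsilon$.

Up to degree $k$, each distribution has the moments of a mixture of $N(tx,I)$ over a scalar $t$. Put $c_j=\mathbb Et^j$. Expand $f$ in the Hermite basis and apply Cauchy–Schwarz. This bounds $1+(\mathbb Ef)^2$ by the expectation of the terms of degree at most $k$ in
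$$\Big(\sum_{j\ge0}c_j^2\langle x,x'\rangle^j/j!\Big)^n .$$
The coefficients are nonnegative, and $|\mathbb E\langle x,x'\rangle^j|\le m^{-j}$ for $j\le k$. Hence
$$1+(\mathbb Ef)^2\le\Big(\sum_j c_j^2m^{-j}/j!\Big)^n.$$

In the first case, $c_1=0$ and $|c_j|\le2e^{1-j}$ for $j\ge2$, so the bound is at most $\exp(16n/(\epsilon^2m^2))$. Here $\epsilon^2m^2\ge4m$. In the second case, $c_j=1$, so the bound is $\exp(n/m)$. Here $\epsilon^2m^2<4m$. Both cases give the claim. ∎

### 6.2 Proofs in Section 3

**Proof of Lemma 3.1.** By scaling, assume $\|A\|_F=1$. For $0\le l\le k$, view $A$ as a $d^l\times d^{k-l}$ matrix $A_l$, and put $\Sigma_l=A_lA_l^T$. Define $E_iy=y\otimes e_i$ and $E(x)=\sum_ix_iE_i$. Then
$$\operatorname{tr}\Sigma_l=1,\qquad \sum_iE_i^T\Sigma_lE_i=\Sigma_{l-1}.$$

Let $B=\lceil(k/2)\log_2d\rceil$. For $0\le a<B$, let $P_{l,a}$ be the spectral projection of $\Sigma_l$ for the interval $(4^{-a-1},4^{-a}]$. Let $P_{l,B}$ be the projection for $[0,4^{-B}]$. For $1\le l\le k$, $a\le B$ and $b<B$, define
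$$K^{l,a,b}(x)=2^{(a-b)/2}P_{l,b}E(x)P_{l-1,a}.$$
Since $\sum_iE_iE_i^T=I$, this pencil has $\mathrm{row}^2\le2^{a-b}$. Since $P_{l,b}\preceq4^{b+1}\Sigma_l$, it has
$$\mathrm{col}^2\le2^{a-b}4^{b+1}\|P_{l-1,a}\Sigma_{l-1}P_{l-1,a}\|\le4\cdot2^{b-a}.$$
Thus $\mathrm{row}\cdot\mathrm{col}\le2$.

Fix $x$, and put
$$\phi_l=\max_{b\le B}2^{-b/2}\|P_{l,b}x^{\otimes l}\|,\qquad t=\max\Big\{(B+1)\max_{l,a,b}\|K^{l,a,b}(x)\|,\ d^{-1/4}\|x\|\Big\}.$$
Then $\phi_0=1$ and $\phi_k\ge|A(x)|$. For $b<B$,
$$2^{-b/2}P_{l,b}x^{\otimes l}=\sum_{a\le B}K^{l,a,b}(x)\,2^{-a/2}P_{l-1,a}x^{\otimes(l-1)},$$
and this has norm at most $t\phi_{l-1}$. The term $b=B$ is at most $d^{-k/4}\|x\|^l\le t^l$. By induction, $\phi_l\le t^l$, and so $|A(x)|^{1/k}\le t$.

Put $\kappa_0=\sqrt2(B+1)$. Consider the pencils $(B+1)K^{l,a,b}$ together with the column pencil $\kappa_0d^{-1/4}x$. All have $\mathrm{row}\cdot\mathrm{col}\le\kappa_0^2$. Transpose them so that $\mathrm{row}\le\mathrm{col}$. Those with $\mathrm{row}<\kappa_0d^{-1/4}$ are dominated by the column pencil, and we drop them.

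Let $\gamma=d^{1/(4J)}$, and let $K_j$ be the direct sum of the pencils with $\mathrm{row}\in[\kappa_0\gamma^{-j},\kappa_0\gamma^{1-j}]$. The stated bounds hold with $\kappa^2=\kappa_0^2\gamma$ and $\tau_j=\gamma^{2j-1}$.

Finally, pad the $K_j$ with zeros to a common square size $p_0$, and replace $K_j$ by $K_j\otimes I_{p_0}$. This changes none of the norms. A matrix has nuclear norm at most one exactly when it equals $XY^T$ with $\|X\|_F,\|Y\|_F\le1$. So $U_j$ is now a linear image of the nuclear norm ball, and is convex. ∎

**Proof of Proposition 3.1.** There are at most $J$ systems (8), so it suffices to treat one.

Consider a matrix-valued $s$-linear form $F$ on $(\mathbb R^n)^s$, with coefficient matrices $F_t$, $t\in[n]^s$. We call its arguments *legs*. For $\mathcal C\subset[s]$, let $F^{\mathcal C}$ be the matrix with blocks $F_t$, whose block columns are indexed by $(t_l)_{l\in\mathcal C}$ and whose block rows are indexed by the other $t_l$. For signs $o\in\{\pm1\}^s$, define
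$$\Delta_o(\mathcal C)=\sum_{l\in\mathcal C}o_l-\sum_{l\notin\mathcal C}o_l,\qquad \|F\|_{j,o}=\kappa^s\max_{\mathcal C}\tau_j^{\Delta_o(\mathcal C)/2}\|F^{\mathcal C}\|,$$
with $\tau_0=1$.

Let $q$ be a power of two with $C_0kJ^2\le q<2C_0kJ^2$. Put $s_j=2(2q)^{h-j}$, $D_0=4$ and $D_j=D_{j-1}+8qs_j$. Put $\lambda_0=1$ and
$$\lambda_j=Cq^{3/2}Jp^{1/(2q)}\sqrt{q+s_j\log(pdn)}\;\lambda_{j-1}.$$
Let $\Gamma_1,\Gamma_2,\dots$ be independent standard Gaussian $n\times d$ matrices. We claim that every *scalar* form $F$ with $s\le s_j$ legs satisfies, for every $o$,
$$\mathbb E\sup_{\tilde{\mathbb E}}\big|\tilde{\mathbb E}F(\Gamma_1v_j,\dots,\Gamma_sv_j)\big|\le\lambda_j^s\|F\|_{j,o}.\tag{10}$$
The supremum is over pseudo-expectations of degree $D_j$. The case $j=0$ is trivial because $v_0=0$.

Assume (10) for $j-1$. Expanding $v_j=u_j+v_{j-1}$ gives $2^s$ terms. Fix one of them, and let $I$ be the set of legs that receive $u_j$.

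*Step 1: absorb the legs in $I$ into a matrix.* For $l\in I$, let $K^{(l)}=K_j$ if $o_l=-1$, and $K^{(l)}=K_j^T$ if $o_l=1$. Then
$$\mathrm{row}(K^{(l)})\le\kappa\tau_j^{o_l/2},\qquad \mathrm{col}(K^{(l)})\le\kappa\tau_j^{-o_l/2}.$$
Write $\gamma_{l,t}$ for row $t$ of $\Gamma_l$, and put $z_l=\Gamma_lv_{j-1}$. The term equals $y'^TP(z)y$, where $y$ and $y'$ are tensor products of copies of $a_j$ and $a_j'$, and
$$P(z)=\sum_tF_t\Big(\bigotimes_{l\in I}K^{(l)}(\gamma_{l,t_l})\Big)\prod_{l\notin I}z_{l,t_l}.$$
This is a matrix-valued form in the legs outside $I$. Its coefficients have size at most $p^s$ and depend only on $(\Gamma_l)_{l\in I}$.

Fix $\mathcal C\subset I^c$, and apply (5) to $P^{\mathcal C}$ successively in each $\Gamma_l$, $l\in I$. Each application moves the Gaussian index to the rows or to the columns. If $\mathcal C'\subset I$ is the set moved to the columns, the resulting deterministic matrix has norm
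$$\|F^{\mathcal C\cup\mathcal C'}\|\prod_{l\in\mathcal C'}\mathrm{row}(K^{(l)})\prod_{l\in I\setminus\mathcal C'}\mathrm{col}(K^{(l)}).$$
All matrices that occur have size at most $(pdn)^s$. Summing over $\mathcal C$ and $\mathcal C'$ gives
$$\big(\mathbb E\|P\|_{j,o}^{2q}\big)^{1/(2q)}\le\Big(C\sqrt{q+s\log(pdn)}\Big)^s\|F\|_{j,o},\tag{11}$$
where $o$ on the left is restricted to $I^c$.

*Step 2: pass to a trace.* Condition on $(\Gamma_l)_{l\in I}$, and put $V=P(z)^TP(z)$. The polynomials $1-\|y\|^2$ and $1-\|y'\|^2$ are sums of constraints in (8) multiplied by squares. Repeated use of Cauchy–Schwarz gives
$$|\tilde{\mathbb E}\,y'^TP(z)y|\le(\tilde{\mathbb E}\,y^TVy)^{1/2}\le(\tilde{\mathbb E}\,y^TV^qy)^{1/(2q)}\le(\tilde{\mathbb E}\operatorname{tr}V^q)^{1/(2q)}.\tag{12}$$
The last inequality uses that $\|V^{q/2}\|_F^2\|y\|^2-\|V^{q/2}y\|^2$ is a sum of squares. All degrees are at most $8qs$.

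*Step 3: expand the trace.* Number the $2q$ factors in $\operatorname{tr}V^q$ from right to left by $i=1,\dots,2q$. Its legs are the pairs $(i,l)$ with $l\notin I$, and leg $(i,l)$ receives $z_l$. Write $:\!\cdots\!:$ for the Wick product in the entries of $\Gamma_l$. Wick's formula gives
$$\operatorname{tr}V^q=\sum_\mu\|v_{j-1}\|^{2|\mu|}:\!F_\mu(z)\!:.$$
The sum is over partial matchings $\mu$ that pair only legs with the same $l$. There are at most $(2q)^{2qs}$ of them. The scalar form $F_\mu$ is obtained by contracting the matched legs. It has $s'\le2qs\le s_{j-1}$ legs.

By (8), the functional
$$f\mapsto(2J\sigma_j)^{-2|\mu|}\,\tilde{\mathbb E}\big[\|v_{j-1}\|^{2|\mu|}f\big]$$
is a pseudo-expectation of degree at least $D_{j-1}$. For independent copies $\Gamma^{(1)},\dots,\Gamma^{(r)}$ of a standard Gaussian matrix, we also have
$$:\!\Gamma^{\otimes r}\!:\;=r^{r/2}\,\mathbb E\Big[\Gamma^{(1)}\otimes\dots\otimes\Gamma^{(r)}\,\Big|\,r^{-1/2}\sum_i\Gamma^{(i)}=\Gamma\Big].$$
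By Jensen's inequality, we may therefore give the legs of $F_\mu$ independent Gaussian matrices, at the cost of a factor $(2q)^{qs}$. The induction hypothesis now gives, for any signs $\tilde o$,
$$\mathbb E\sup_{\tilde{\mathbb E}}\tilde{\mathbb E}\operatorname{tr}V^q\le(2q)^{3qs}\lambda_{j-1}^{2qs}\max_\mu\,(2J\sigma_j)^{2|\mu|}\|F_\mu\|_{j-1,\tilde o}.\tag{13}$$

*Step 4: bound the contracted form.* Take $\tilde o_{(i,l)}=o_l$ if factor $i$ is $P$, and $\tilde o_{(i,l)}=-o_l$ if it is $P^T$. We show that
$$\|F_\mu\|_{j-1,\tilde o}\le p^s\sigma_j^{-2|\mu|}\|P\|_{j,o}^{2q}.\tag{14}$$

Fix a set $\mathcal C$ of unmatched legs. Declare these to be inputs and the other unmatched legs to be outputs. In a matched pair, declare the leg with smaller $i$ an output and the other an input. Each factor is then an operator from its matrix index and input legs to its matrix index and output legs. A factor $P$ becomes $P^{\mathrm{inputs}}$, and a factor $P^T$ becomes $(P^{\mathrm{outputs}})^T$.

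By the definition of $\|P\|_{j,o}$, the norm of each factor is at most $\|P\|_{j,o}$ times a product over its legs. An input leg contributes $\kappa^{-1}\tau_j^{-\tilde o/2}$, and an output leg contributes $\kappa^{-1}\tau_j^{\tilde o/2}$. In particular, each matched leg contributes at most $\sigma_j^{-1}$.

Tensor these operators with identities and compose them in order. Taking the partial trace over the matrix index gives $F_\mu^{\mathcal C}$, and costs a factor of at most $p^s$. Hence
$$\|F_\mu^{\mathcal C}\|\le p^s\|P\|_{j,o}^{2q}\,\sigma_j^{-2|\mu|}\kappa^{-s'}\tau_j^{-\Delta_{\tilde o}(\mathcal C)/2}.$$
Since $F_\mu$ is scalar, replacing $\mathcal C$ by its complement transposes $F_\mu^{\mathcal C}$. It also changes the sign of $\Delta_{\tilde o}$. So the last factor can be replaced by $\tau_j^{-|\Delta_{\tilde o}(\mathcal C)|/2}$. As $1\le\tau_{j-1}\le\tau_j$, this proves (14).

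The powers of $\sigma_j$ in (13) and (14) cancel. Combine these two bounds with (12), Jensen's inequality and (11), and sum over the $2^s$ terms. This proves (10).

To finish, observe that $D_h\le k^C$ and $\lambda_h\le\ell^Cd^{1/J}$, by the choice of $q$. Let $\Gamma$ have rows $G_t$. For $M=\tilde{\mathbb E}v_hv_h^T$,
$$\Big\langle M,\sum_tG_tG_t^T-nI\Big\rangle=\tilde{\mathbb E}:\!\langle\Gamma v_h,\Gamma v_h\rangle\!:.$$
Decouple as in Step 3, and apply (10) to the inner product on $\mathbb R^n$ with $o=(1,-1)$. The norm $\|F\|_{h,o}$ of this form is $\kappa^2(\sqrt n\vee\tau_h)$. The expected supremum is therefore at most $2\lambda_h^2(\kappa^2\sqrt n+w_h^2)$. ∎

**Proof of Proposition 3.2.** Assume $s\ge1$, so that $\epsilon\ge1/n$. Let $X_i=\theta+G_i$ be the clean sample, and put
$$\beta=C\alpha^{-1}\big(\rho^{-2}\epsilon\log(1/\epsilon)+\eta\big).$$
We first show that, with probability at least $1-\alpha/2$, all $M\in\mathcal K$ and all sets $I$ with $|I|\le2s$ satisfy
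$$\Big|\sum_i\|G_i\|_M^2-n\operatorname{tr}M\Big|\le n\beta,\qquad\sum_{i\in I}\|G_i\|^2_M\le n\beta,\qquad\|\bar X-\theta\|_M^2\le\beta.\tag{15}$$

The first bound follows from Proposition 3.1 and Markov's inequality. For the second, put $f_I=\sup_M(\sum_{i\in I}\|G_i\|_M^2)^{1/2}$. Jensen's inequality and Proposition 3.1 give $\mathbb Ef_I^2\le|I|\rho^{-2}+n\eta$. Each $f_I$ is $\rho^{-1}$-Lipschitz, so Gaussian concentration gives
$$\mathbb E\max_If_I^2\le Cn\big(\rho^{-2}\epsilon\log(1/\epsilon)+\eta\big).$$
The third bound follows from the case $|I|=1$, because $\sqrt n(\bar X-\theta)$ is standard Gaussian.

Assume (15), and consider one iteration. Put $e=\|z-\bar X\|_{\mathcal K}$. Then
$$n\operatorname{tr}M-2n\beta\le\sum_i\|X_i-z\|_M^2\le n\operatorname{tr}M+n\beta+ne^2 .$$
Comparison with the indicator of $n-s$ unchanged observations shows that the optimal weights satisfy $\Phi(\omega)\le n(\beta+e^2)$.

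Let $O$ be the set of changed observations. Put $t_i=1$ on $O$ and $t_i=1-\omega_i$ elsewhere. Then $\sum_it_i\le2s$, so (15) gives $\sum_it_i\|X_i-z\|_M^2\le Cn(\beta+e^2)$. It follows that
$$\sum_{i\in O}\omega_i\|Y_i-z\|_M^2\le\Phi(\omega)+2n\beta+\sum_it_i\|X_i-z\|_M^2\le Cn(\beta+e^2).$$

The new center $z'$ satisfies
$$(n-s)(z'-\bar X)=s(\bar X-z)-\sum_it_i(X_i-z)+\sum_{i\in O}\omega_i(Y_i-z).$$
For small $\epsilon$, Cauchy–Schwarz therefore gives
$$\|z'-\bar X\|_{\mathcal K}\le C\sqrt\epsilon(\sqrt\beta+e)\le C\sqrt{\epsilon\beta}+e/2.$$

Each coordinate of the initial median lies within the range of the clean coordinates. So the initial error satisfies $e^2\le\rho^{-2}\sum_i\|X_i-\bar X\|^2\le2nd/(\alpha\rho^2)$ with probability at least $1-\alpha/2$. Since $\epsilon\beta\ge1/(\alpha\rho^2n^2)$, the error is at most $C\sqrt{\epsilon\beta}$ after $C\log(2dn)$ iterations. Finally, $\psi\le\|\cdot\|_{\mathcal K}$. ∎

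**Proof of Theorem 2.2.** Contamination neighborhoods increase with $\epsilon$, so we may take $\epsilon=\rho/\ell^C$. Let $n'$ be the batch size, and note that $H\le C\ell$. Put $\alpha=1/(400H)$ and $\gamma=c/\sqrt H$, with $c$ small. Run the reweighting in each batch with budget $\epsilon/\alpha$, and let $\bar X_t$ be the clean mean of batch $t$.

If the budget is below $1/n'$, the estimate is the sample mean. Otherwise, the logarithm in Proposition 3.2 is at most $\log n$. The assumptions on $\epsilon$ and $n$ then show that $\psi(Z_t-\bar X_t)\le\gamma$ with probability at least $1-2\alpha$.

For the analysis, replace $Z_t$ by $\bar X_t$ whenever this inequality fails. The vectors $Z_t$ remain i.i.d., and the test changes with probability at most $0.01$.

Steep pencils have $w_j\le\kappa^2\rho$. By (5) and the assumption $n\ge\Lambda\rho^2m^2$, we have $\psi_0(Z_1-\theta)<1/4$ with probability at least $0.99$. So the first part of the test accepts under $H_0$, and rejects whenever $\psi_0(\theta)\ge1/2$.

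Now let $K$ be a flat pencil, and put $\lambda=\|K(\mathbb EZ_1)\|$. Then $|\lambda-\|K(\theta)\||\le\gamma$. Take positive semidefinite matrices $P,V$ of unit Frobenius norm, and define
$$\varphi(x)=\operatorname{tr}\big(PK(x)VK(x)^T\big).$$
This is a nonnegative quadratic form with $\varphi(x)\le\|K(x)\|^2$. By Cauchy–Schwarz,
$$\mathbb E\varphi(G)=\sum_i\langle PK_i,K_iV\rangle\le\mathrm{row}(K)\,\mathrm{col}(K)\le\kappa^2 .$$
Consequently,
$$\mathbb E\varphi(Z_1)\le\varphi(\mathbb EZ_1)+\mathbb E\varphi(Z_1-\theta)\le\lambda^2+\vartheta,\qquad\vartheta:=2\gamma^2+2\kappa^2/n'.$$
Since $n\ge\Lambda m$, we may assume $\vartheta\le10^{-4}/H$.

Thus the map $V\mapsto\mathbb EK(Z_1)VK(Z_1)^T$ multiplies the Frobenius norm of a positive semidefinite matrix by at most $\lambda^2+\vartheta$. The same holds for $K^T$. Let $\Pi$ be the product in (9). By independence, for every unit vector $y$,
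$$\mathbb E\|\Pi\|_F^2\le p(\lambda^2+\vartheta)^{2H},\qquad\mathbb E(y^T\Pi y)^2\le(\lambda^2+\vartheta)^{2H}.$$

Under $H_0$, we have $\lambda^2+\vartheta\le0.01$. So (9) has probability at most $4p\cdot16^{-2H}\le0.01/J$.

If $\|K(\theta)\|\ge1/2$, then $\lambda\ge0.4$. Let $y$ be a top left singular vector of $K(\mathbb EZ_1)$. Then $\mathbb E\,y^T\Pi y=\lambda^{2H}$, and the variance is at most
$$\lambda^{4H}\big\{(1+\vartheta/\lambda^2)^{2H}-1\big\}\le0.002\,\lambda^{4H}.$$
By Chebyshev's inequality, (9) holds with probability at least $0.99$.

By (7), every $\theta\in S$ is detected by one of the two parts of the test. The semidefinite programs have size $(2Jp)^{CD}\le d^{k^C}$, which gives the running time. ∎

### 6.3 Proofs in Section 4

**Proof of Theorem 4.1.** By homogeneity, the optimal tensor satisfies $A(x)\ge\nu(x)^k$. Take $\rho=1/L$ and $\bar R=\infty$. Lemma 3.1 and (6) give
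$$\nu(x)\le\nu(b)+\nu(x-b)\le3\psi(x).$$
Let $\hat\theta=Z$. Apply Proposition 3.2 with $W^2=\kappa^2\sqrt d$, and bound $\nu(\bar X-\theta)$ by Markov's inequality. For the converse, apply Theorem 2.1 with $\rho=0$ to $S=\{\nu=r\}$, for which $m_k(S)=m/r^2$. ∎

**Proof of Corollary 4.1.** Take $\bar R=2R$, so that $W\le2\kappa^2R$. Proposition 3.2 and (5) give $\psi(Z-\theta)<1/4$ with probability at least $0.9$. On this event, $\psi(\hat\theta-\theta)<1/2$. If $\nu(\hat\theta-\theta)\ge r$, then $t(\hat\theta-\theta)\in S$ for some $t\in(0,1]$, which contradicts (7). For the converse, apply Theorem 2.1 to $S/2\subset\Theta$ with radius $\rho/2$. The value of (2) is then $4m$. ∎

**Proof of Corollary 4.2.** On $S_\rho$ we have $\|x\|\ge r/2$. For any prior,
$$\big(\mathbb E\langle x,x'\rangle^k\big)^{1/k}\ge\|\mathbb Exx^T\|_F\ge\mathbb E\|x\|^2/\sqrt d\ge r^2/(4\sqrt d).$$

In the sparse case, $\|x\|_\infty\ge r/(2\sqrt s)$ on $S_\rho$. Lemma 2.1 with $A(x)=(2\sqrt s/r)^k\sum_ix_i^k$ gives $m_k(S_\rho)\le4d^{1/k}s/r^2$. For the lower bound, let $s'=\lfloor s\wedge\sqrt d\rfloor$. Take $s'$ disjoint blocks of $s'$ coordinates, and put $r/\sqrt{s'}$ on one uniformly chosen coordinate of each block. Then $s'\langle x,x'\rangle/r^2$ is binomial with mean one, so its $L_k$ norm is at most $Ck$.

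In the tensor case, take $x=r\,a_1\otimes\dots\otimes a_q$ with independent uniform unit vectors $a_i\in\mathbb R^b$. Each factor satisfies $\mathbb E\langle a_i,a_i'\rangle^k\le(k/b)^{k/2}$, which gives the claim. ∎
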